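\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\co{\operatorname{co}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\res{\operatorname{res}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}

\begin{document}

\title{Semisimple braided Hopf algebras of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, there are only finitely many
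semisimple Yetter-Drinfeld Hopf algebras of each dimension, when the
base ranges over all semisimple Hopf algebras and all groups, finite
or infinite.
\end{abstract}


\maketitle

\section{Introduction and main results}

Throughout, $k$ is an algebraically closed field of characteristic
zero. Let $A$ be a Hopf algebra with bijective antipode. A
\emph{braided Hopf algebra over $A$} is a Hopf algebra $R$ in the
category ${}^A_A\mathcal{YD}$ of Yetter-Drinfeld modules. Every Hopf
algebra with a projection onto $A$ is a biproduct $R \# A$ for such an
$R$ \cite{radford, majid}. We say that $R$ is \emph{semisimple} if it
is finite dimensional and semisimple as an algebra.

The base $A$ enters the Hopf algebra axioms of $R$ only through the
braiding $c: R \otimes R \to R \otimes R$. Following \cite{tak2}, an
\emph{isomorphism} between two braided Hopf algebras, possibly over
different bases, is an isomorphism of algebras and coalgebras that
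intertwines the braidings.

\medbreak Kaplansky's tenth conjecture asserted that there are
finitely many Hopf algebras of each dimension. It is false in general,
but \c Stefan proved it for semisimple Hopf algebras \cite{stefan}.
Applied to $R \# A$, his theorem shows that a \emph{fixed} semisimple
base carries finitely many semisimple braided Hopf algebras of each
dimension. It gives no information when the base varies or is
infinite. Without semisimplicity, varying the base does produce
infinite families. For instance, the quantum planes
$k\langle x, y\rangle/(x^2, y^2, xy - qyx)$ have dimension $4$, and
they are braided Hopf algebras over finite abelian groups for all roots
of unity $q$.

The results we know of in the semisimple case restrict the base or the
algebra. Sommerh\"auser described the commutative examples over groups
of prime order \cite{somm1}. He also proved that a commutative
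semisimple braided Hopf algebra over a finite abelian group of coprime
order is an ordinary Hopf algebra \cite{somm2}. Families with
nontrivial braiding were constructed in \cite{somm1, AN}. Natale showed
that the support of $R$ lies in a proper normal subgroup when
$\dim R = n+1$ and the base is the dihedral group $D_n$, $n$ odd, and
when $\dim R = 5$ and the base is $\mathbb A_4$
\cite[Section 3]{sixty}.

\medbreak Our main result is a braided version of \c Stefan's theorem
that is uniform in the base.

\begin{theorem}\label{main} Let $r \geq 1$. Up to isomorphism, there
are only finitely many semisimple braided Hopf algebras of dimension
$r$ whose base is a semisimple Hopf algebra or the group algebra of an
arbitrary group. \end{theorem}

The reason is that $R$ only sees a bounded part of its base. Let
$\overline A$ be the quotient of $A$ by the largest Hopf ideal that
annihilates $R$. Let $A_R$ be the smallest Hopf subalgebra of $A$ such
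that the coaction maps $R$ into $A_R \otimes R$. If $A = k\Gamma$, then
$\overline A$ is the group algebra of the image of $\Gamma$ in
$\GL(R)$, and $A_R$ is the group algebra of the subgroup generated by
the support of $R$.

\begin{theorem}\label{bound} Let $R$ be a semisimple braided Hopf
algebra of dimension $r$ over $A$, where $A$ is a semisimple Hopf
algebra or a group algebra. Then $\overline A$ and $A_R$ are finite
dimensional semisimple Hopf algebras, and their dimensions divide
$(r-1)!$. \end{theorem}

As a consequence, the braiding of $R$ has finite order. Over a group,
the automorphism group of $R$ has order dividing $(r-1)!$, which extends
Radford's finiteness theorem \cite{rad-aut}. Also, only finitely many
biproducts $R \# k\Gamma$ with $R$ semisimple of a given dimension
$r>1$ are simple Hopf algebras. We do not know whether Theorems
\ref{main} and \ref{bound} hold over an arbitrary Hopf algebra.

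\medbreak The proof has two parts. For a semisimple base, a relative
form of the class equation of Kac and Zhu \cite{zhu, lorenz} shows that
the character of $R$ has only integer eigenvalues, and an argument of
Blichfeldt \cite{blich} then gives the bound. For an infinite group, we
adapt the trace arguments of Larson and Radford \cite{LR1, LR2} to the
infinite dimensional Hopf algebra $R\# k\Gamma$. They show that $R$ has
no infinitesimal automorphisms, and this reduces the problem to finite
groups.

\medbreak The paper is organized as follows. Section \ref{prelim}
collects the facts we need on biproducts and character rings.
Semisimple bases are treated in Section \ref{ssbase} and groups in
Section \ref{groups}. The main theorems and their consequences are
proved in Section \ref{pf}.

\section{Biproducts and character rings}\label{prelim}

\subsection{Biproducts} Let $R$ be a finite dimensional braided Hopf
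algebra over $A$. We write $\Delta_R(a) = a^{(1)} \otimes a^{(2)}$ for
its comultiplication, $\Ss_R$ for its antipode and
$\rho(a) = a_{-1} \otimes a_0$ for the coaction. The braiding is
$c(a \otimes b) = a_{-1}\cdot b \otimes a_0$.

The biproduct $H = R \# A$ is generated by $R$ and $A$, with
\begin{equation}\label{bip}
la = (l_1 \cdot a)\,l_2, \qquad
\Delta(a) = a^{(1)}(a^{(2)})_{-1} \otimes (a^{(2)})_0, \qquad
\Ss(a) = \Ss(a_{-1})\,\Ss_R(a_0),
\end{equation}
for $a \in R$, $l \in A$. The comultiplication of $H$ is denoted by
$\Delta(x) = x_1 \otimes x_2$. The map $\pi = \epsilon \otimes \id$ is a
Hopf algebra projection $H \to A$, and $R = H^{\co \pi}$. In particular,
$\Delta(R) \subseteq H \otimes R$. The antipode $\Ss_R$ is bijective
\cite{tak1}, hence so is $\Ss$, and $\Ss^2(R) = R$.

The algebra, the coalgebra and the braiding of $R$ are determined by the
Hopf algebra $H$ together with its idempotent endomorphism $\pi$. If $R$
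and $A$ are semisimple, then $H$ is semisimple \cite{CF}, and therefore
also cosemisimple \cite{LR1}.

\begin{remark}\label{reduction} Restricting the action makes $R$ a
braided Hopf algebra over $A_R$. Composing the coaction with
$A \to \overline A$ makes $R$ a braided Hopf algebra over
$\overline A$. Neither operation changes the braiding. \end{remark}

\subsection{Character rings}\label{chars} Let $A$ be a semisimple Hopf
algebra, and let $\K(A)$ be the Grothendieck ring of its finite
dimensional modules. Taking characters identifies $\K(A) \otimes k$ with
a subalgebra of $A^*$, and this subalgebra is semisimple \cite{zhu}.

Let $\tau_A: \K(A) \otimes k \to k$ be the linear form that gives the
multiplicity of the trivial module. For simple modules $V$ and $W$, the
value $\tau_A([V][W])$ is $1$ if $W \simeq V^*$, and $0$ otherwise. So
the bilinear form $\tau_A(xy)$ is symmetric and nondegenerate.

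The form $\tau_A$ is evaluation at the normalized integral of $A$. The
regular character of $A^*$ equals $\dim A$ times this integral
\cite{LR2}. Hence, for every idempotent $e \in \K(A) \otimes k$,
\begin{equation}\label{class}
\tau_A(e) = \frac{\dim eA^*}{\dim A}.
\end{equation}

Let $Q$ be an $A$-module. The \emph{Hopf image} of $A$ on $Q$ is the
quotient of $A$ by the largest Hopf ideal that annihilates $Q$. Its
simple modules are exactly the simple $A$-modules that occur in the
tensor powers $Q^{\otimes n}$, $n \geq 0$ \cite{PQ}.

\section{Braided Hopf algebras over a semisimple Hopf
algebra}\label{ssbase}

In this section $H$ is a semisimple Hopf algebra, and $A \subseteq H$ is
a Hopf subalgebra of index $r$ that admits a Hopf algebra projection
$H \to A$. We let $Q$ be the induced module $H \otimes_A k$, regarded as
an $A$-module. It has dimension $r$.

For inclusions of finite groups, the eigenvalues in the next lemma are
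those of the induction-restriction operator studied in \cite{BKK}.

\begin{lemma}\label{eigen} The class $[Q]$ is central in $\K(A)$. On
each simple component of $\K(A) \otimes k$ it acts by an integer
$\alpha$ with $1 \leq \alpha \leq r$. If $A$ is commutative and
cocommutative, then $\alpha$ divides $r$. \end{lemma}

\begin{proof} Let $z \in \K(H)$ be the class of $H \otimes_A k$, so that
$\res z = [Q]$. By Frobenius reciprocity,
\begin{equation}\label{frob}
\tau_A(\res x) = \tau_H(xz), \qquad x \in \K(H) \otimes k.
\end{equation}
Since $\tau_A$ and $\tau_H$ are traces, we get
$\tau_H(xyz) = \tau_H(yxz) = \tau_H(xzy)$ for all $x, y$. By
nondegeneracy, $z$ is central.

Inflation along the projection $H \to A$ is a section of $\res$. Thus
$\res: \K(H) \otimes k \to \K(A) \otimes k$ is a surjective homomorphism
of semisimple algebras, and $[Q]$ is central.

Fix a simple component of $\K(A) \otimes k$. It is the isomorphic image
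of a simple component of $\K(H) \otimes k$. The elements $[Q]$ and $z$
act on these two components by the same scalar $\alpha$. Let
$\widehat e$ be a primitive idempotent in the component of
$\K(H) \otimes k$, and put $e = \res \widehat e$. By \eqref{frob}, we
have $\tau_A(e) = \alpha\, \tau_H(\widehat e)$. Then \eqref{class} gives
\begin{equation}\label{alpha}
\alpha = r\, \frac{\dim eA^*}{\dim \widehat e H^*},
\end{equation}
which is a positive rational number.

On the other hand, $\alpha$ is an eigenvalue of the matrix of
multiplication by $[Q]$ on $\K(A)$. This matrix has nonnegative integer
entries. The dimensions of the simple modules form a positive
eigenvector of its transpose, with eigenvalue $r$. Therefore $\alpha$ is
an algebraic integer and $|\alpha| \leq r$. This proves that
$\alpha \in \{1, \dots, r\}$.

If $A$ is commutative and cocommutative, then $\K(A) \otimes k = A^*$ is
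commutative. In this case $\dim eA^* = 1$, and \eqref{alpha} shows that
$\alpha$ divides $r$. \end{proof}

Let us put
$$P(r) = \prod_{d \mid r,\ d < r} (r - d).$$
The proof of the next lemma is Blichfeldt's argument \cite{blich},
carried out in the character ring.

\begin{lemma}\label{blichfeldt} Let $B$ be the Hopf image of $A$ on $Q$.
Then $\dim B$ divides $(r-1)!$. If $A$ is commutative and cocommutative,
then $\dim B$ divides $P(r)$. \end{lemma}

\begin{proof} The ring $\K(B)$ is a subring of $\K(A)$ containing $[Q]$.
Consider the element
$$y = \prod_{j = 1}^{r-1}([Q] - j) \in \K(B).$$
By Lemma \ref{eigen}, we have $[Q]y = ry$.

The matrix of multiplication by $[Q]$ on $\K(B)$ is irreducible. Indeed,
let $V$ and $V'$ be simple $B$-modules, and let $W$ be a simple summand
of $V' \otimes V^*$. Then $V'$ occurs in $W \otimes V$, and $W$ occurs
in some $Q^{\otimes n}$.

The class $[B]$ of the regular module is a positive eigenvector of this
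matrix, with eigenvalue $r$. By the Perron-Frobenius theorem, it spans
the corresponding eigenspace. Hence $y = t[B]$, and $t$ is an integer,
because the trivial module occurs exactly once in $B$. Taking
dimensions, we obtain $(r-1)! = t \dim B$.

For the second statement, let $j$ run only over the proper divisors of
$r$. \end{proof}

\begin{proposition}\label{ss} Let $R$ be a semisimple braided Hopf
algebra of dimension $r$ over a semisimple Hopf algebra $A$. Then
$\dim \overline A$ and $\dim A_R$ divide $(r-1)!$. If $A$ is commutative
and cocommutative, they divide $P(r)$. \end{proposition}

\begin{proof} Let $H = R \# A$. By \eqref{bip}, the $A$-module
$H \otimes_A k$ is isomorphic to $R$. So the statement on $\overline A$
is Lemma \ref{blichfeldt}.

For $A_R$, we apply the same lemma to $(H^*)^{\rm op}$ and its Hopf
subalgebra $(A^*)^{\rm op}$, embedded by means of $\pi^*$. The
transpose of the inclusion $A \subseteq H$ is a projection onto this
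subalgebra. Modules over these two Hopf algebras are left comodules over
$H$ and $A$, and restriction of modules is corestriction along $\pi$.

Since $R = H^{\co \pi}$, composition with the counit gives
$$\Hom^H(V, R) \simeq \Hom^A(V, k)$$
for every left $H$-comodule $V$. By semisimplicity, the left coideal $R$
is therefore the module induced from the trivial one. Its restriction is
the $A$-comodule $(R, \rho)$. The Hopf image of $(A^*)^{\rm op}$ on this
comodule is $(A_R^*)^{\rm op}$, and the proposition follows.
\end{proof}

\section{Braided Hopf algebras over a group}\label{groups}

Let $\Gamma$ be any group, let $R$ be a semisimple braided Hopf algebra
over $k\Gamma$, and let $H = R \# k\Gamma$. The coaction amounts to a
grading $R = \bigoplus_{g \in \Gamma} R_g$ of the algebra and of the
coalgebra, such that
\begin{equation}\label{yd}
\gamma \cdot R_g = R_{\gamma g \gamma^{-1}}, \qquad \gamma, g \in \Gamma.
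\end{equation}
The support $\Supp(R) = \{ g \in \Gamma: R_g \neq 0\}$ is thus a finite
union of conjugacy classes.

\subsection{Integrals} Let $\Lambda \in R$ be the central idempotent
such that $R = k\Lambda \oplus \ker \epsilon$. It is the unique element
with $\epsilon(\Lambda) = 1$ and $a\Lambda = \epsilon(a)\Lambda$ for all
$a \in R$. Its transforms under $\Gamma$ and its component of degree $1$
have the same properties. Hence $\Lambda$ is $\Gamma$-invariant and lies
in $R_1$. It follows that
\begin{equation}\label{xLambda}
x\Lambda = \pi(x)\Lambda, \qquad x \in H.
\end{equation}

The functionals $\lambda \in R^*$ satisfying
$a^{(1)}\lambda(a^{(2)}) = \lambda(a)1$ form a one-dimensional
Yetter-Drinfeld submodule of $R^*$, and a nonzero such functional does
not vanish on $\Lambda$ \cite{tak1}. We normalize $\lambda(\Lambda) = 1$.
Then $\lambda$ is $\Gamma$-invariant and vanishes on $R_g$ for
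$g \neq 1$. Define $h \in H^*$ by
$$h(a\gamma) = \delta_{\gamma, 1}\,\lambda(a), \qquad a \in R,\ \gamma \in \Gamma.$$
By \eqref{bip}, $h$ is a left integral on $H$, that is,
$x_1h(x_2) = h(x)1$. Consequently,
$$\Ss(x_1)h(x_2y) = \Ss(x_1)x_2y_1h(x_3y_2) = y_1h(xy_2), \qquad x, y \in H.$$
Take $x = \Lambda$ and $y = b \in R$. Since
$\Delta(b) \in H \otimes R$, we obtain
\begin{equation}\label{dual1}
\Ss(\Lambda_1)\,h(\Lambda_2 b) = b, \qquad b \in R.
\end{equation}

Because $\Lambda$ has degree $1$, the formulas \eqref{bip} give
$$\Ss(\Lambda_1) \otimes \Lambda_2 = \Ss_R(\Lambda^{(1)}) \otimes \Lambda^{(2)} \in R \otimes R.$$
So \eqref{dual1} says that the bilinear form $h(ab)$ on $R$ is
nondegenerate, and that this tensor gives a pair of dual bases for it.
In particular,
\begin{equation}\label{dual2}
h(a\,\Ss(\Lambda_1))\,\Lambda_2 = a, \qquad a \in R.
\end{equation}

\begin{lemma}\label{nakayama} For all $x, y \in H$, we have
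$$h(xy) = h(y\,\Ss^2(x)), \qquad h(x_1y\,\Ss(x_2)) = \epsilon(x)h(y).$$
\end{lemma}

\begin{proof} Let $a \in R$ and put $u = \Ss^{-1}(a)$. Then
$\pi(u_1) \otimes u_2 = 1 \otimes u$. By \eqref{xLambda}, this implies
that $u_1\Lambda \otimes u_2 = \Lambda \otimes u$. Therefore
$$u\Lambda_1 \otimes \Lambda_2
= u_1\Lambda_1 \otimes \Ss^{-1}(u_3)u_2\Lambda_2
= \Lambda_1 \otimes \Ss^{-1}(u)\Lambda_2.$$
Applying $\Ss \otimes \id$, we find that
$\Ss(\Lambda_1)a \otimes \Lambda_2 = \Ss(\Lambda_1) \otimes \Ss^{-2}(a)\Lambda_2$.
Now \eqref{dual2}, applied to the element $1$, gives
$$h(\Ss(\Lambda_1)a)\Lambda_2
= \Ss^{-2}(a)\,h(\Ss(\Lambda_1))\Lambda_2 = \Ss^{-2}(a).$$
Combining this with \eqref{dual1}, we get, for all $b \in R$,
$$h(ba) = h(\Ss(\Lambda_1)a)\,h(\Lambda_2b) = h(\Ss^{-2}(a)\,b).$$

This proves the first identity for $x, y \in R$. It then holds for
$x \in R$ and all $y \in H$, since both sides vanish for
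$y \in R\gamma$ with $\gamma \neq 1$. It also holds for $x \in \Gamma$
and all $y \in H$, because $\lambda$ is $\Gamma$-invariant. The elements
$x$ for which it holds for all $y$ form a subalgebra, so it holds in
general.

Finally,
$h(x_1y\,\Ss(x_2)) = h(y\,\Ss(x_2)\Ss^2(x_1)) = \epsilon(x)h(y)$.
\end{proof}

We shall use Radford's formula for Hopf algebras with a nonzero left
integral $h$, due to Beattie, Bulacu and Torrecillas \cite{BBT}. Let $g$
be the group-like element such that $h(x_1)x_2 = h(x)g$. Let $\chi$ be
the automorphism such that $h(xy) = h(y\chi(x))$, and put
$\beta = \epsilon\chi$. Then, up to replacing $g$ or $\beta$ by its
inverse according to conventions,
\begin{equation}\label{s4}
\Ss^4(x) = g\,(\beta \rightharpoonup x \leftharpoonup \beta^{-1})\,g^{-1}.
\end{equation}

\begin{lemma}\label{h1} We have $h(1) \neq 0$. \end{lemma}

\begin{proof} By Lemma \ref{nakayama}, $\chi = \Ss^2$, so that
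$\beta = \epsilon$. The group-like element $g = h(\Lambda_1)\Lambda_2$
belongs to the finite dimensional subalgebra $R$, hence it has finite
order. By \eqref{s4}, $\sigma = \Ss^{-2}\vert_R$ is an algebra
automorphism of $R$ of finite order.

Computing its trace with the dual bases \eqref{dual1}, we get
$$\Tr \sigma = h(\Lambda_2\,\Ss^{-1}(\Lambda_1)) = h(1).$$
On the other hand, $\sigma$ permutes the simple components of $R$, and
only the stable ones contribute to the trace. On a stable component,
$\sigma$ is conjugation by a matrix $T$ of finite order. Its trace there
is $\Tr(T)\Tr(T^{-1}) = |\Tr T|^2$, where we view roots of unity as
complex numbers. The component $k\Lambda$ contributes $1$. Hence
$\Tr \sigma \neq 0$. \end{proof}

\subsection{Reduction to finite groups} A \emph{biderivation} of $R$ is
a linear map $\delta: R \to R$ such that
$$\delta(ab) = \delta(a)b + a\delta(b), \qquad
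\Delta_R\,\delta = (\delta \otimes \id + \id \otimes \delta)\Delta_R.$$

\begin{lemma}\label{bider} Let $\delta$ be a biderivation of $R$ that
preserves the grading and commutes with the action of $\Gamma$. Then
$\delta = 0$. \end{lemma}

\begin{proof} Extend $\delta$ to $H$ by
$\delta(a\gamma) = \delta(a)\gamma$. By \eqref{bip} and the assumptions
on $\delta$, this is a biderivation of $H$.

Since $R$ is semisimple, $\delta\vert_R = [\xi, -]$ for a unique
$\xi \in R$ that has trace zero in every simple component. By
uniqueness, $\xi$ is $\Gamma$-invariant. Hence $\delta = [\xi, -]$ on
all of $H$.

Put $D(x) = \delta(x_1)\Ss(x_2)$. Then
$D(x) = \epsilon(x)\xi - x_1\xi\,\Ss(x_2)$, so $h \circ D = 0$ by Lemma
\ref{nakayama}. Since $\delta$ is a coderivation,
$$\Delta(D(x)) = D(x) \otimes 1 + x_1\Ss(x_3) \otimes D(x_2).$$
Apply $\id \otimes h$. The left hand side becomes $h(D(x))1 = 0$, and
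the right hand side becomes $h(1)D(x)$. By Lemma \ref{h1}, $D = 0$. Thus
$\delta(x) = D(x_1)x_2 = 0$. \end{proof}

\begin{proposition}\label{finite} The image of $\Gamma$ in $\GL(R)$ is
finite, and so is the subgroup $\Gamma_1$ generated by $\Supp(R)$.
\end{proposition}

\begin{proof} The group $\Gamma$ permutes the finite set $\Supp(R)$ by
conjugation. So the centralizer $\Gamma_0$ of $\Gamma_1$ has finite
index in $\Gamma$.

Regard $R$ as a braided Hopf algebra over $k\Gamma_1$. Let
$\mathcal G \subseteq \GL(R)$ be the group of algebra and coalgebra
automorphisms that preserve the grading and commute with $\Gamma_1$.
This is a linear algebraic group. Its Lie algebra consists of
biderivations that preserve the grading and commute with $\Gamma_1$, so
it is zero by Lemma \ref{bider}. Hence $\mathcal G$ is finite. By
\eqref{yd}, the image of $\Gamma_0$ is contained in $\mathcal G$. This
proves the first statement.

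The group $\Gamma_1$ is finitely generated, and its center
$\Gamma_0 \cap \Gamma_1$ has finite index. By Schur's theorem, its
commutator subgroup is finite. Suppose that $\Gamma_1$ is infinite. Then
there is a nonzero homomorphism $\nu: \Gamma_1 \to \Z$. Define
$\delta(a) = \nu(g)a$ for $a \in R_g$. This is a biderivation that
preserves the grading, and it commutes with $\Gamma_1$ by \eqref{yd}. It
is nonzero, because $\Supp(R)$ generates $\Gamma_1$. This contradicts
Lemma \ref{bider}. \end{proof}

\section{Proof of the main results}\label{pf}

\begin{proof}[Proof of Theorem \ref{bound}] If $A$ is semisimple, the
statement is contained in Proposition \ref{ss}. Let $A = k\Gamma$. By
Proposition \ref{finite}, $\overline A$ and $A_R$ are group algebras of
finite groups. By Remark \ref{reduction}, we may apply Proposition
\ref{ss} to $R$ over each of them. Over the base $\overline A$, no
nonzero Hopf ideal annihilates $R$. Over the base $A_R$, the coaction
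does not land in a proper Hopf subalgebra. Hence both dimensions divide
$(r-1)!$. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Theorem \ref{bound} and
Remark \ref{reduction}, we may assume that the base $A$ is semisimple of
dimension at most $(r-1)!$. Then $H = R \# A$ is a semisimple Hopf
algebra of dimension at most $r!$. By \cite{stefan}, there are finitely
many such $H$ up to isomorphism.

Each of them is semisimple and cosemisimple, so it has finitely many
ideals and finitely many subcoalgebras. An idempotent Hopf algebra
endomorphism $\pi$ of $H$ is determined by its kernel, which is an
ideal, and its image, which is a subcoalgebra. Thus there are finitely
many pairs $(H, \pi)$ up to isomorphism. Since such a pair determines
the braided Hopf algebra $R$, the theorem follows. \end{proof}

\subsection{Consequences}

\begin{corollary} Let $R$ and $A$ be as in Theorem \ref{bound}.
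\begin{enumerate}
\item[(i)] $R$ is cosemisimple, and the order of $c^2$ divides
$((r-1)!)^3$.
\item[(ii)] Suppose that $A$ is semisimple and that $\dim A$ has no
prime divisor smaller than $r$. Then the action and the coaction are
trivial. Hence $R$ is an ordinary Hopf algebra and
$R \# A = R \otimes A$.
\end{enumerate}
\end{corollary}

\begin{proof} (i) The biproduct $R \# \overline A$ is cosemisimple.
Hence so is its quotient coalgebra $R$: the restriction to $R$ of the
normalized integral on $R \# \overline A$ is an integral $\lambda$ with
$\lambda(1) = 1$. The order of the square of the braiding on
Yetter-Drinfeld modules over $\overline A$ divides the exponent of
$\overline A$, and this exponent divides $(\dim \overline A)^3$
\cite{EG}.

(ii) By the Nichols-Zoeller theorem \cite{NZ}, the dimensions of
$\overline A$ and $A_R$ divide $\dim A$. They also divide $(r-1)!$, so
they are equal to $1$. \end{proof}

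\begin{corollary}\label{aut} Let $R$ be a semisimple braided Hopf
algebra of dimension $r$ over a group. Then the group $\Aut(R)$ of its
automorphisms as a braided Hopf algebra is finite, of order dividing
$(r-1)!$. \end{corollary}

\begin{proof} Let $\Gamma$ be the base group. Its image in $\GL(R)$ is
contained in $\Aut(R)$. For $\phi \in \Aut(R)$, let $R_\phi$ be the sum
of the components $R_g$ such that $g$ acts as $\phi$. Then
$$R_\phi = \{a \in R:\ c(a \otimes b) = \phi(b) \otimes a
\text{ for all } b \in R\}.$$
Hence $\psi(R_\phi) = R_{\psi\phi\psi^{-1}}$ for all $\psi \in \Aut(R)$.
With this grading, $R$ is a braided Hopf algebra over $\Aut(R)$ with the
same braiding, and the action is faithful. Now apply Theorem
\ref{bound}. \end{proof}

Recall that a Hopf algebra is \emph{simple} if it has no nontrivial
proper normal Hopf subalgebra.

\begin{corollary} Let $R$ be a semisimple braided Hopf algebra of
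dimension $r > 1$ over a group $\Gamma$. If $R \# k\Gamma$ is simple,
then $\Gamma$ is finite and its order divides $(r-1)!$. In particular,
for each $r > 1$ there are finitely many simple Hopf algebras of this
form. \end{corollary}

\begin{proof} Let $N$ be the kernel of the action of $\Gamma$ on $R$. We
recall from \cite[Lemma 4.4.4]{ssld} why $kN$ is normal. An element
$x \in N$ commutes with $R$, and by \eqref{yd} it also commutes with
$\Supp(R)$. By \eqref{bip}, it therefore commutes with $\Ss(R)$, so that
$a_1x\,\Ss(a_2) = \epsilon(a)x$ for all $a \in R$. Since $N$ is normal
in $\Gamma$, it follows that $kN$ is a normal Hopf subalgebra.

This Hopf subalgebra is proper, because $r > 1$. Hence $N = 1$. The
corollary follows from Theorem \ref{bound} and \cite{stefan}.
\end{proof}

\begin{remark} The Hopf algebra $R = k[\Z_p^n]$, with trivial grading,
is a braided Hopf algebra over $\GL_n(\mathbb F_p)$, and the action is
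faithful. Thus the bound $(r-1)!$ for $\dim \overline A$ is attained for
$r \leq 4$, and it cannot be replaced by a polynomial in $r$. Over an
abelian group, Propositions \ref{finite} and \ref{ss} give the better
bound $P(r)$. Note that $P(p^n) = |\GL_n(\mathbb F_p)|$. We do not know
whether $\dim \overline A$ and $\dim A_R$ divide $P(r)$ for every
semisimple base. \end{remark}

\end{document}
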